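# Cliques in ray graphs: a short proof with explicit coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabello, Cardinal and Langerman proved that every planar graph has an even subdivision whose complement is an intersection graph of rays. They deduced that maximum clique is NP-hard for rays and for segments. We give a short, self-contained proof. Its geometry rests on one identity: the lines $y=sx-s^3$ and $y=tx-t^3$ cross at $x=s^2+st+t^2$. All coordinates are given by formulas and have linearly many bits, and all rays point to the right.

## 1. Introduction

Graphs are finite and simple. A subdivision is *even* if every edge receives an even number of new vertices, possibly zero.

**Previous results.** Kratochvíl and Nešetřil [5] asked for the complexity of maximum clique in intersection graphs of segments. Middendorf and Pfeiffer [6] proved NP-hardness when one bend is allowed, using complements of even subdivisions.

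Cabello, Cardinal and Langerman [1] settled the question. They showed that every planar graph has an even subdivision whose complement is a ray intersection graph, and that the subdivision and the rays can be computed in polynomial time. Their proof builds a frame of circular arcs and places rays on it level by level, with real coordinates. It then uses separation estimates and an analysis of error propagation to round the coordinates. In the arXiv version, a subdivision $H$ is represented with $O(|V(H)|^3)$ bits per coordinate.

Keil and Mondal [4] showed that all rays can be made to point upward. They combine the decomposition lemma of [1] with a different incremental construction. They do not bound the coordinates, so their hardness result is stated for combinatorial input only.

**This paper.** We prove the following two theorems.

**Theorem 1.** *Given a planar graph $G$ with $n$ vertices, one can compute in polynomial time an even subdivision $H$ of $G$ and rays $R_v$, $v\in V(H)$, such that distinct vertices are adjacent in $H$ if and only if their rays are disjoint. Every ray has an integer origin and an integer direction vector $(1,t)$, with $O(n)$ bits per coordinate. The rays may be taken open or closed.*

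**Theorem 2.** *Maximum clique is NP-hard in ray intersection graphs, even when the rays are given by integer coordinates and all point upward. The same holds for segments given by integer coordinates, even when they are grounded, that is, they lie on one side of a line and each has an endpoint on it.*

These include both theorems of [1]. The main contribution is the proof. One fixed family of lines, defined by a formula, replaces the frame, the geometric induction and the rounding analysis. The proof also yields two improvements that appear to be new: the linear bound on the number of bits, and hardness for upward rays and grounded segments with geometric input.

We keep the overall plan of [1]: turn the graph into a tree whose consecutive leaves are joined at suitable heights, and use a parallel ray to adjust parity. We use no lemma from [1] or [4]. Besides elementary plane topology, we need only two standard facts. A planar embedding of a planar graph can be computed in polynomial time [2], and minimum vertex cover, equivalently maximum independent set, is NP-hard in planar graphs [3].

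## 2. A family of lines

Fix an integer $N\ge1$. A *cell* is a pair of integers $v=(p,h)$, with *column* $p\in\{1,\dots,N\}$ and *row* $h\ge 0$. Give it the number and the line

$$t_v=(-2)^h\,(2^N+2^p),\qquad \ell_v:\ y=t_vx-t_v^3 .$$

Since $2^{N+h}<|t_v|\le 2^{N+h+1}$, the number $t_v$ determines $h$, and hence $p$. So the $t_v$ are distinct nonzero even integers. For $v\ne w$, the lines $\ell_v$ and $\ell_w$ cross at the abscissa

$$X(v,w)=t_v^2+t_vt_w+t_w^2=\Big(t_v+\frac{t_w}{2}\Big)^2+\frac34\,t_w^2, \tag{1}$$

which is a positive multiple of $4$.

Thus $\ell_w$ crosses the other lines in order of the distance of $t_v$ from $-t_w/2$. This is a dual form of the classical fact that the tangent to $y=x^3$ at $x=t$ meets the curve again at $x=-2t$.

**Lemma 3.** *Let $w=(p,h+1)$ with $h\ge0$. From left to right, $\ell_w$ first crosses the lines of the cells*

$$(p,h),\ (p-1,h),\ \dots,\ (1,h), \tag{2}$$

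*in this order and at distinct points. It crosses all other lines strictly later.*

*Proof.* We have $-t_w/2=(-2)^h(2^N+2^p)$. So by (1), the crossings with the lines of the cells $(q,k)$ are ordered by

$$\delta=\big|\,s-(2^N+2^p)\,\big|,\qquad\text{where } s=(-2)^{k-h}(2^N+2^q).$$

If $k=h$, then $\delta=|2^q-2^p|$. For $q=p,p-1,\dots,1$ this increases strictly and stays below $2^p$. For $q>p$ it is at least $2^p$.

If $k\ne h$, the factor $(-2)^{k-h}$ is at most $1/4$ or at least $4$. Hence $s\le 2^{N-1}$ or $s\ge 2^{N+2}$. In both cases $\delta\ge2^p$. ∎

We call (2) the *list* of $w$. Cells in row $0$ have an empty list.

## 3. Placing the graph in the cells

In proving Theorem 1 we may assume that $G$ is connected. Otherwise, add a vertex adjacent to one vertex of each component. At the end, delete it together with any subdivision vertices on its edges.

**A tree.** Draw $G$ in the plane and choose a spanning tree. Take a thin closed disc $\Delta$ around this tree, so that each non-tree edge has its two end pieces in $\Delta$ and its middle piece outside. Subdivide each non-tree edge at its two points on the boundary of $\Delta$. The part of the drawing in $\Delta$ is now a plane tree $T$. Let $N=|V(T)|$. Since $G$ has $O(n)$ edges, $N=O(n)$.

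Root $T$ at a vertex of $G$. Walk once around $T$ from the root, and name the vertices $1,\dots,N$ in order of first visit. This is a depth-first preorder.

The middle piece of a non-tree edge $e$ joins two leaves $a_e<b_e$ of $T$, and distinct edges have no such leaf in common. The walk visits these leaves in their cyclic order on the boundary of $\Delta$. The middle pieces are disjoint arcs outside $\Delta$, so their ends cannot alternate. Hence

$$\text{any two of the intervals }[a_e,b_e]\text{ are nested or disjoint.} \tag{3}$$

**The placement.** Put vertex $p$ of $T$ in the cell $(p,\operatorname{depth}(p))$. For each non-tree edge $e$, set

$$h_e=2(N+b_e-a_e),\qquad u_e=(a_e,h_e),\qquad w_e=(b_e,h_e+1).$$

Replace the middle piece of $e$ by the following path. It starts at the leaf $a_e$, climbs column $a_e$ one cell at a time to $u_e$, steps to $w_e$, and descends column $b_e$ one cell at a time to the leaf $b_e$.

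For example, a triangle with root $1$ and other vertices $2$ and $4$ becomes the cycle $1,2,3,\dots,u_e,w_e,\dots,5,4$, placed as follows.

$$
\begin{array}{r|ccccc}
\text{row } h_e+1 & & & & & w_e\\
\text{row } h_e & & & u_e & & \bullet\\
 & & & \vdots & & \vdots\\
\text{row } 3 & & & \bullet & & \bullet\\
\text{row } 2 & & & 3 & & 5\\
\text{row } 1 & & 2 & & 4 & \\
\text{row } 0 & 1 & & & &
\end{array}
$$

In general we obtain a subdivision $H_0$ of $G$. Its vertices occupy distinct cells in rows below $4N$, and we identify them with their cells. Every edge joins two consecutive rows. A *lower neighbour* of a vertex is a neighbour in the row below it.

**Lemma 4.** *If a vertex $w$ of $H_0$ has $k$ lower neighbours, then they are the first $k$ occupied cells in the list of $w$.*

*Proof.* The root has no lower neighbour. There are three other kinds of vertex.

1. A non-root vertex $p$ of $T$ has one lower neighbour, its parent $q<p$. In preorder, the vertices $q+1,\dots,p$ are proper descendants of $q$. So their columns are occupied only above the row of $q$, and $q$ is the first occupied cell in the list.

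2. A vertex outside $T$ that is not one of the $w_e$ has one lower neighbour, the cell directly below it.

3. The vertex $w_e$ has the lower neighbours $(b_e,h_e)$ and $(a_e,h_e)$. Suppose a cell between them in row $h_e$ were occupied. Since $h_e>N$, it would lie on the path of another non-tree edge $f$. By (3), $[a_f,b_f]$ lies strictly inside $[a_e,b_e]$. Then $h_f+1<h_e$, so the path of $f$ does not reach row $h_e$, a contradiction. ∎

## 4. The rays: proof of Theorem 1

**Representing $H_0$.** For each vertex $w$ of $H_0$ let

$$x_w=1+\max\{X(v,w): v\text{ is a lower neighbour of }w\},$$

where the maximum of the empty set is $0$. Let $R_w$ be the part of $\ell_w$ with $x\ge x_w$.

By Lemmas 3 and 4, $\ell_w$ crosses the lines of the lower neighbours of $w$ strictly before the lines of all other vertices. All crossing abscissae are positive multiples of $4$. So for distinct vertices $v$ and $w$,

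$$
\begin{aligned}
X(v,w)&\le x_w-1 &&\text{if $v$ is a lower neighbour of $w$,}\\
X(v,w)&\ge x_w+3 &&\text{otherwise.}
\end{aligned}
\tag{4}
$$

The rays $R_v$ and $R_w$ are disjoint exactly when $X(v,w)<\max(x_v,x_w)$. By (4), this happens exactly when one of $v,w$ is a lower neighbour of the other, that is, when $vw$ is an edge of $H_0$.

**Correcting parity.** Call an edge $e$ of $G$ *odd* if it has an odd number of subdivision vertices in $H_0$. Only non-tree edges can be odd. For each odd $e$, subdivide the edge $u_ew_e$ by a new vertex $z_e$. The result is an even subdivision $H$ of $G$.

Let $D=1+\max_v t_v-\min_v t_v$, where $v$ ranges over $V(H_0)$. For each odd $e$, writing $u=u_e$ and $w=w_e$, make two changes:

- Let $R_{z_e}$ be the part with $x\ge0$ of the line $y=t_ux-t_u^3+1$. This line is $\ell_u$ shifted up by $1$.
- Extend $R_w$ to the left so that it starts at abscissa $X(u,w)-1/D$. By Lemma 3, it previously started at $x_w=X(u,w)+1$.

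We check all pairs of rays. The symbols $x_v$ keep their original values.

*Two vertices of $H_0$.* The only crossing with a line of $H_0$ that $R_w$ gains is the one with $\ell_u$. Indeed, the line of the other lower neighbour of $w$ crosses $\ell_w$ at abscissa at most $X(u,w)-4$. The gained crossing lies on $R_u$, since $X(u,w)\ge x_u+3$ by (4). So $R_{u_e}$ and $R_{w_e}$ now meet for each odd $e$, and no other pair changes.

*A vertex $z_e$ and a vertex $v$ of $H_0$.* If $v=u$, the two rays lie on distinct parallel lines and are disjoint. Otherwise their lines cross at the abscissa

$$X(u,v)+\frac1{t_v-t_u}. \tag{5}$$

Suppose $v=w$. Since $h_e$ is even, $t_u>0>t_w$, so $0<t_u-t_w<D$. Thus (5) is less than $X(u,w)-1/D$, and the rays are disjoint.

Suppose $v\notin\{u,w\}$. Then $u$ is not a lower neighbour of $v$. By (4), the abscissa (5) is at least $x_v+2$. As $x_v>0$, the rays meet.

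*Two vertices $z_e$ and $z_f$.* Both lines were shifted up by $1$, so they cross at the abscissa $X(u_e,u_f)>0$. The rays meet.

Hence two rays are disjoint exactly when their vertices are adjacent in $H$. Every intersection found above lies strictly to the right of both origins, so open rays give the same graph.

**Size.** All occupied rows are below $4N$. So $H$ has $O(N^2)$ vertices, and $|t_v|\le2^{5N}$ for every vertex $v$ of $H_0$. Scaling the plane by $D$ makes all origins integral and preserves the directions $(1,t_v)$. All coordinates then have $O(N)=O(n)$ bits. The algorithm finds an embedding and a spanning tree, traverses $T$, and evaluates the formulas above. This takes polynomial time. ∎

## 5. Hardness: proof of Theorem 2

We recall Poljak's observation [7] that replacing an edge $ab$ by a path $a\,a'\,b'\,b$ increases the independence number $\alpha$ by exactly one. An independent set of the old graph omits $a$ or $b$, so it can be extended by $a'$ or $b'$. Conversely, take an independent set of the new graph. If it contains both $a$ and $b$, it contains neither $a'$ nor $b'$, and we delete $a$. Otherwise we delete whichever of $a',b'$ it contains, if any. Either way we lose at most one vertex and obtain an independent set of the old graph.

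Given a planar graph $G$, compute $H$ and its rays by Theorem 1. The intersection graph of the rays is the complement of $H$. Its clique number is therefore

$$\alpha(H)=\alpha(G)+\frac{|V(H)|-|V(G)|}{2}.$$

Computing $\alpha(G)$ is NP-hard [3], so computing this clique number is NP-hard. A quarter turn makes all the rays point upward.

For segments, cut the rays of Theorem 1 at a vertical line with integer abscissa to the right of all origins and crossings. This gives grounded segments with integer endpoints and the same intersection graph. ∎
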